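# A short proof of the central limit theorems for the sample spectral coherence matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton, Rosuel and Vallet proved central limit theorems for linear spectral statistics of the sample coherence matrix of many independent Gaussian time series, both at one frequency and summed over a frequency grid. We give a short, self-contained proof. One Laplacian identity settles the white-noise case. The Poincaré inequality transfers the fluctuations to general spectra. Unitary invariance identifies the bias as a white-noise covariance. The same argument covers the full frequency grid and gives a Gumbel law for the maximum over frequencies. Both questions were left open in the original paper.

## 1. The result

Let $(\mathsf y_{m,t})_{t\in\mathbb Z}$, $m\ge1$, be independent, centred, stationary, circular complex Gaussian sequences. Write $\gamma_m(k)=\mathbb E\,\mathsf y_{m,t+k}\overline{\mathsf y_{m,t}}$ and $s_m(\nu)=\sum_k\gamma_m(k)e^{-2\pi ik\nu}$. Assume
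$$\inf_{m,\nu}s_m(\nu)>0,\qquad \sup_m\sum_k(1+|k|)^3|\gamma_m(k)|<\infty. \tag{A}$$

We observe $M$ series at $N$ times and use an even smoothing span $B$. Put $n=B+1$, and suppose that
$$M\asymp N^\alpha\quad(0<\alpha<1),\qquad c=c_N=M/n\to c_\infty\in(0,1).$$
Define
$$\xi_m(\nu)=\frac1{\sqrt N}\sum_{t=1}^N\mathsf y_{m,t}e^{-2\pi i(t-1)\nu},\qquad \hat S(\nu)_{ml}=\frac1n\sum_{|b|\le B/2}\xi_m\big(\nu+\tfrac bN\big)\overline{\xi_l\big(\nu+\tfrac bN\big)}.$$
The sample coherence matrix is $\hat C=(\operatorname{dg}\hat S)^{-1/2}\hat S(\operatorname{dg}\hat S)^{-1/2}$, where $\operatorname{dg}$ denotes the diagonal part.

Let $\mu$ be the Marchenko–Pastur law with parameter $c$. Let $f$ be a real measurable function that is $C^\infty$ near $I_\infty=[(1-\sqrt{c_\infty})^2,(1+\sqrt{c_\infty})^2]$. Set
$$a_k(f)=\frac1\pi\int_0^\pi f(1+c+2\sqrt c\cos t)\cos kt\,dt,\qquad \tau(f,h)=\sum_{k\ge2}k\,a_k(f)a_k(h),$$
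$$r_N(\nu)=\Big(\frac1M\sum_{m=1}^M\frac{s_m'(\nu)}{s_m(\nu)}\Big)^2,\qquad v_N=\frac1n\sum_{|b|\le B/2}\Big(\frac bN\Big)^2,\qquad \sigma_N^2=\frac{\tau(f,f)}{c^2}.$$
The variance $\sigma_N^2$ converges, and its limit is positive exactly when $f$ is not affine on $I_\infty$. The statistic of interest is $Z_\nu=B\theta_N(f,\nu)/\sigma_N$, where
$$\theta_N(f,\nu)=\frac1M\operatorname{Tr}f(\hat C(\nu))-\mu(f)-a_2(f)\Big(r_N(\nu)v_N-\frac1{cB}\Big).$$

A *grid* is a set $\mathcal G\subset\mathbb R/\mathbb Z$ whose differences are multiples of $1/N$ and whose windows $\{\nu+b/N:|b|\le B/2\}$ are disjoint. Its size $K$ is at most $N/n$.

**Theorem.** *Assume (A), and suppose that $f$ is not affine on $I_\infty$.*

**(a)** *If $\alpha<4/5$, then $Z_\nu\Rightarrow\mathcal N(0,1)$ for every $\nu$.*

**(b)** *If $1/3<\alpha<7/9$, then for any grids with $K\to\infty$,*
$$\frac1{\sqrt K}\sum_{\nu\in\mathcal G}Z_\nu\Rightarrow\mathcal N(0,1),\qquad \frac1{\sqrt{2K}}\sum_{\nu\in\mathcal G}(Z_\nu^2-1)\Rightarrow\mathcal N(0,1).$$

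**(c)** *If $1/2<\alpha<4/5$, then for any grids with $K\to\infty$ and every real $x$,*
$$\mathbb P\Big(\max_{\nu\in\mathcal G}Z_\nu^2\le 2x+2\log K-\log\log K-\log\pi\Big)\to e^{-e^{-x}}.$$

### Previous work

The main theorem of Loubaton, Rosuel and Vallet [LRV] consists of (a) and (b) under three further restrictions:

- $\alpha>1/2$;
- the exponent in (A) is larger than $4$;
- the grid is thinned to spacing $(\lfloor N^\delta\rfloor B+1)/N$, with $0<\delta<1-\alpha$.

Section 7 checks that our centring and variance are theirs. It also explains why their $c_N=M/B$ must be read as $M/(B+1)$.

Their proof, the only one I know, builds on the estimates of Loubaton and Rosuel [LR] and on Rosuel's thesis. It uses Bartlett's factorization and a third-order expansion of the diagonal normalization, and it needs about a dozen technical appendices.

For temporally independent data, central limit theorems for correlation matrices were proved in [GHPY] and [MV] for analytic $f$. Related work on dependent data treats the limiting spectrum of $\hat S$ [De] and the quadratic statistic in a different regime [HKK].

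### What is new

The main contribution is the proof, which uses no result from the papers above. It never compares $\hat C$ with a Wishart matrix, because that comparison hides a useful symmetry: the eigenvalues of $\hat C$ are those of a Gram matrix of independent *unit vectors*. There are three steps.

1. For white noise the vectors are uniform on the sphere. One identity gives the mean, the covariances and asymptotic normality, each with error $O(1/n)$ (Section 3).
2. One linear coupling compares all frequencies at once with independent white-noise matrices (Section 4).
3. In a Taylor expansion of the mean, symmetry removes the first-order term and makes the third-order term negligible. The second-order term is a covariance already computed in step 1 (Section 5).

As by-products, (b) holds on the unthinned grid, which [LRV] use in their simulations and leave open in their Section 6.2. Part (c) is conjectured in their Section 8.

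The general techniques are known. Loop equations and Chebyshev coefficients appear in Johansson [J]. Stein's method for exact or approximate eigenfunctions of a diffusion operator appears in Meckes [Me] and Lambert, Ledoux and Webb [LLW]. Combining the Poincaré inequality with integration by parts is the method of [PS]. Stein's method and the Helffer–Sjöstrand formula are also used in [LRV].

## 2. Tools

Put
$$\varepsilon=n/N,\qquad \beta=n\varepsilon^4+1/n,$$
and note that $\varepsilon^2\le\beta$. Constants do not depend on $N$, $m$, $\nu$ or the grid, and $N$ is always large. We write $Z=O_*(a)$ if $\|Z\|_{L^p}=O(a)$ for every fixed $p<\infty$. Such bounds multiply, by Hölder's inequality.

The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Gradients refer to the inner product $\langle A,A'\rangle=\operatorname{Re}\operatorname{Tr}A^*A'$. A matrix is *standard* if its entries are independent centred circular Gaussians of variance $1/n$.

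Besides Lyapunov's central limit theorem, we use four classical facts.

**(T1) Extreme singular values** [HT]. The extreme singular values of a standard $n\times M$ matrix $X$ converge in probability to $1\pm\sqrt{c_\infty}$. By Gaussian concentration, deviations of fixed size have probability exponentially small in $n$, and $\|X\|=O_*(1)$. Likewise, all column norms are close to $1$ outside an event of exponentially small probability.

**(T2) Poincaré inequality** [Pi]. For a standard matrix $X$ of any size and $1\le p<\infty$,
$$\|G(X)-\mathbb EG(X)\|_{L^p}\le C_p\,n^{-1/2}\,\big\|\,\|\nabla G(X)\|_F\big\|_{L^p}.$$
Our functions are smooth except where a column of an $n\times M$ block vanishes. This is harmless: the proof integrates along $X\cos t+X'\sin t$, with $X'$ an independent copy, and this arc almost surely avoids that set.

**(T3) Helffer–Sjöstrand formula** [Da, §2.2]. Let $g_z(x)=(x-z)^{-1}$. Fix $k\ge1$ and a compact interval. Every smooth $g$ supported in that interval has a representation
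$$g=\int g_z\,\mathfrak m_g(dz),\qquad \int|\operatorname{Im}z|^{-k}\,|\mathfrak m_g|(dz)\le C_k\|g\|_{C^{k+1}},$$
where $\mathfrak m_g$ is a complex measure on a fixed bounded subset of $\mathbb C\setminus\mathbb R$.

**(T4) Stein's lemma** [NP, §3.3]. Suppose that $|\mathbb E[W\varphi(W)-\varphi'(W)]|\le d$ for all $\varphi\in C^1$ with $|\varphi|,|\varphi'|\le2$. Then the law of $W$ is within total variation distance $d$ of $\mathcal N(0,1)$.

For an $n\times M$ matrix $Y$ with nonzero columns $y_m$, define
$$\delta=\operatorname{diag}(|y_m|^{-1}),\quad U=Y\delta,\quad R=U^*U,\quad F_h(Y)=\operatorname{Tr}h(R),\quad \Lambda(Y)=\|Y\|+\|\delta\|.$$
The derivative of $U$ is $\mathrm dU[H]=(H-U\operatorname{Re}\operatorname{dg}(U^*H))\delta$. Hence, for real smooth $h$,
$$\nabla F_h=2U\big(h'(R)-\operatorname{dg}(Rh'(R))\big)\delta. \tag{1}$$

**Lemma 1.** *Let $Y$ have independent centred circular Gaussian columns. If their covariances are at most $a^2I/n$, then $\|Y\|=O_*(a)$. If they lie between $I/(4n)$ and $4I/n$, then $\Lambda(Y)=O_*(1)$.*

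*Proof.* Adding an independent centred Gaussian matrix turns $Y$ into $aX$ with $X$ standard. Jensen's inequality and (T1) give the first claim.

For the second, realize $Y$ so that $|y_m|\ge|x_m|/2$, where the $x_m$ are the columns of $X$. Then use
$$\mathbb E\max_m|x_m|^{-p}\le2^p+M\,(\mathbb E|x_1|^{-2p})^{1/2}\,\mathbb P(|x_1|<\tfrac12)^{1/2}=O(1).$$
The negative moment is bounded because $n|x_1|^2$ has a Gamma$(n)$ law. ∎

Call a matrix-valued map $\phi$ *tame* if, for every $k\ge0$,
$$\|\mathrm d^k\phi(Y)[H_1,\dots,H_k]\|\le C_k\Lambda(Y)^{C_k}\prod_j\|H_j\|.$$

**Lemma 2.** *The map $R$ is tame. So is $g_z(R)$, with prefactors polynomial in $1/|\operatorname{Im}z|$. For real $h\in C_c^\infty$, the map $\nabla F_h$ is tame, and for $k\ge1$,*
$$|\mathrm d^kF_h(Y)[H_1,\dots,H_k]|\le C\sqrt n\,\Lambda(Y)^C\,\|H_1\|_F\prod_{j\ge2}\|H_j\|. \tag{2}$$

*Proof.* The map $Y\mapsto Y$ is tame. So is $\delta$, because the $k$-th derivative of $|y|^{-1}$ has norm at most $C_k|y|^{-k-1}$. Sums, products, adjoints and $\operatorname{dg}$ preserve tameness, so $U$ and $R$ are tame.

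Iterating $\mathrm d\,g_z(R)=-g_z(R)\,\mathrm dR\,g_z(R)$ handles the resolvent. Then $h'(R)$ is tame by (T3), and $\nabla F_h$ is tame by (1). Finally, (2) follows from
$$\mathrm d^kF_h[H_1,\dots,H_k]=\langle H_1,\mathrm d^{k-1}\nabla F_h[H_2,\dots,H_k]\rangle$$
and $\|\cdot\|_F\le\sqrt n\,\|\cdot\|$. ∎

## 3. White noise

Let $X$ be a standard $n\times M$ matrix. The columns $u_m$ of $U=U(X)$ are independent and uniform on the unit sphere of $\mathbb C^n$. Put
$$L(f)=F_f(X)-M\mu(f)+a_2(f).$$

**Proposition 3.** *Let $f,h\in C_c^\infty$ be real. Then $L(f)=O_*(1)$, and for every $\varphi\in C^1$ with bounded derivative,*
$$\mathbb E[L(f)\varphi(L(h))]=\tau(f,h)\,\mathbb E\varphi'(L(h))+O\Big(\frac{|\varphi(0)|+\|\varphi'\|_\infty}n\Big). \tag{3}$$

*Proof.* Let $z$ range over a bounded subset of $\mathbb C\setminus\mathbb R$. Write $O_z(a)$ for a bound $O_*(a)$ whose constants are polynomial in $1/|\operatorname{Im}z|$. By (T3) and linearity, it suffices to treat $f=g_z$ with errors of this kind.

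*Step 1: the semicircle law.* Put $x=1+c+2\sqrt c\cos t$. The measure $\omega(dx)=x\,\mu(dx)$ becomes $\frac2\pi\sin^2t\,dt$ on $[0,\pi]$. The functions $\chi_k=\sin kt/\sin t$, $k\ge1$, form an orthonormal basis of $L^2(\omega)$, and $\chi_1=1$.

Write $z=1+c+\sqrt c(\rho+\rho^{-1})$ with $|\rho|<1$, and put $\kappa=\sqrt c(\rho^{-1}-\rho)$. Summing geometric series, and differentiating the cosine series of $h$, gives
$$g_z=-\frac1\kappa\Big(1+2\sum_{k\ge1}\rho^k\cos kt\Big)=-\frac1{\sqrt c}\sum_{k\ge1}\rho^k\chi_k,\qquad h'=\frac1{\sqrt c}\sum_{k\ge1}k\,a_k(h)\chi_k.$$
Therefore
$$a_k(g_z)=-\frac{\rho^k}\kappa,\qquad q_0:=\omega(g_z)=-\frac\rho{\sqrt c},\qquad \omega(g_zh')-\omega(g_z)\omega(h')=\frac\kappa c\,\tau(g_z,h). \tag{4}$$
The quadratic
$$\Phi(q)=cq^2+(z-1-c)q+1$$
satisfies $\Phi(q_0)=0$ and $\Phi'(q_0)=\kappa$. Since $\operatorname{Im}q_0$ has the sign of $\operatorname{Im}z$, we have $|\kappa|\ge|\operatorname{Im}z|$.

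*Step 2: an exact identity.* Our functions are invariant under positive scaling of each column. On such functions, at unit columns, $\Delta=\sum_{m,j}\partial_{jm}\bar\partial_{jm}$ is one quarter of the Laplace–Beltrami operator of the product of spheres. Green's formula reads
$$\mathbb E[\Xi\,\Delta G]=-\mathbb E\,\Gamma(G,\Xi),$$
where $\Gamma(G,\Xi)=\frac14\langle\nabla G,\nabla\Xi\rangle$, extended bilinearly to complex functions.

Write $[g]_m=(Rg(R))_{mm}$ and $[g]=\frac1M\sum_m[g]_m$. From (1) and $R_{mm}=1$,
$$\Gamma(F_g,F_h)=\sum_m\big([g'h']_m-[g']_m[h']_m\big). \tag{5}$$

Let $G_z=\operatorname{Tr}\log(R-z)$, $q_m=[g_z]_m$ and $q=[g_z]$. We claim that
$$-\frac1n\Delta G_z=\frac Mz\,\Phi(q)-\frac1n\sum_mq_m^2. \tag{6}$$
Up to a constant, $G_z=\operatorname{Tr}\log(UU^*-z)$. Put $Q=(UU^*-z)^{-1}$, so that $q_m=u_m^*Qu_m$ and $z\operatorname{Tr}Q=Mq-n$. Each column $y$ contributes $P=yy^*/|y|^2$ to $UU^*$. At a unit vector $y=u$,
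$$\partial_jP=(I-P)e_ju^*,\qquad \bar\partial_jP=ue_j^*(I-P),\qquad \sum_j\partial_j\bar\partial_jP=I-nP.$$
So column $m$ contributes to $\Delta G_z$ the amount
$$\operatorname{Tr}Q(I-nP)-\sum_j\operatorname{Tr}(Q\,\partial_jP\,Q\,\bar\partial_jP)=\operatorname{Tr}Q-nq_m-q_m(\operatorname{Tr}Q-q_m).$$
Summing over $m$ gives (6), since $\Phi(q)=(1-q)(1-cq)+zq$.

*Step 3: concentration.* By Lemmas 1 and 2, $\|\nabla q_m\|_F=O_z(1)$. By (1), applied to the real and imaginary parts of $xg_z(x)$, we have $\|\nabla(Mq)\|_F=O_z(\sqrt n)$. Exchangeability gives $\mathbb Eq_m=\mathbb Eq$. Hence (T2) yields
$$q_m-\mathbb Eq=O_z(n^{-1/2}),\qquad q-\mathbb Eq=O_z(n^{-1}).$$
Take expectations in (6), using $\mathbb E\Delta G_z=0$ and $|q_m|\le1/|\operatorname{Im}z|$. This gives $\Phi(\mathbb Eq)=O_z(1/n)$. Now
$$\Phi(\mathbb Eq)=(\mathbb Eq-q_0)\big(z-1-c+c\,\mathbb Eq+cq_0\big).$$
The imaginary parts of $z$, $\mathbb Eq$ and $q_0$ have the same sign, so the last factor has modulus at least $|\operatorname{Im}z|$. Thus $\mathbb Eq-q_0=O_z(1/n)$.

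We have proved the following for $g=g_z$:
$$[g]_m=\omega(g)+O_z(n^{-1/2}),\qquad [g]=\omega(g)+O_z(n^{-1}). \tag{7}$$
By (T3), it also holds for $g=h'$ and $g=g_zh'$. For any two of these functions, expanding around $\omega(g)$ and $\omega(\tilde g)$ gives
$$\frac1M\sum_m[g]_m[\tilde g]_m=\omega(g)\omega(\tilde g)+O_z(n^{-1}). \tag{8}$$

*Step 4: linearization.* Since $xg_z(x)=1+zg_z(x)$,
$$F_{g_z}-M\mu(g_z)=\frac Mz(q-q_0)=O_z(1).$$
By (T3), this proves that $L(f)$ and $L(h)$ are $O_*(1)$.

We have $\Phi(q)=\kappa(q-q_0)+O_z(n^{-2})$, and $-cq_0^2=\kappa\,a_2(g_z)$ by (4). So (6) and (8) give
$$L(g_z)=-\frac1{n\kappa}\Delta G_z+O_z(n^{-1}).$$
On the other hand, (5), (7), (8) and (4) give
$$\frac1{n\kappa}\Gamma(G_z,F_h)=\tau(g_z,h)+O_z(n^{-1}).$$
Multiply the first relation by $\varphi(L(h))$, take expectations and apply Green's formula. The second relation then gives (3) for $g_z$. ∎

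Until Section 6, fix a real $f\in C_c^\infty$ and write $F=F_f$. Taking $\varphi=1$ and $\varphi(x)=x$ in (3) gives
$$\mathbb EF(X)=M\mu(f)-a_2(f)+O(1/n),\qquad \operatorname{Cov}(F(X),F_h(X))=\tau(f,h)+O(1/n). \tag{9}$$
Choose $h(x)=x^2$ on $[0,5]$. Then $a_2(h)=c$ and $a_k(h)=0$ for $k>2$. The difference $\operatorname{Tr}R^2-F_h$ is $O(M^2)$, and by (T1) it vanishes outside an exponentially unlikely event. Hence
$$\operatorname{Cov}\big(F(X),\operatorname{Tr}R(X)^2\big)=2c\,a_2(f)+O(1/n). \tag{10}$$

## 4. Coupling with white noise

If $\nu-\nu'$ is a multiple of $1/N$, then
$$\mathbb E\,\xi_m(\nu)\overline{\xi_m(\nu')}=\sum_k\gamma_m(k)e^{-2\pi ik\nu}\,\frac1N\sum_{t:\,1\le t,\,t+k\le N}e^{-2\pi i(t-1)(\nu-\nu')}=s_m(\nu)\mathbf 1_{\nu=\nu'}+O(1/N). \tag{11}$$
Indeed, the inner sum differs from the sum over $1\le t\le N$ by at most $|k|$ terms.

Fix a grid of size $K\ge1$, and put $\eta=\sqrt K\,\varepsilon\le\sqrt\varepsilon$. For $\nu\in\mathcal G$, let $Y_\nu$ be the $n\times M$ matrix
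$$(Y_\nu)_{bm}=\frac{\xi_m(\nu+b/N)}{\sqrt{n\,s_m(\nu)}}.$$
Then $\hat C(\nu)=R(Y_\nu)^{\mathsf T}$, so $\operatorname{Tr}f(\hat C(\nu))=F(Y_\nu)$.

Stack the $Y_\nu$ into a $Kn\times M$ matrix $\mathbf Y$, and let $\Pi_\nu$ select the rows of block $\nu$. The columns of $\mathbf Y$ are independent. Write their covariances as $\Sigma_m/n$. By (11), $\Sigma_m-I$ is a diagonal matrix of norm $O(\varepsilon)$ plus a matrix with entries $O(1/N)$. Bounding the latter in Frobenius norm gives $\|\Sigma_m-I\|\le C$ and $\|\Pi_\nu(\Sigma_m-I)\|\le C\eta$. The Hermitian matrices
$$A_m=\Sigma_m^{1/2}-I=(\Sigma_m-I)(\Sigma_m^{1/2}+I)^{-1}$$
therefore satisfy
$$\|A_m\|\le C,\qquad \|\Pi_\nu A_m\|\le C\eta. \tag{12}$$

Let $\mathcal A$ be the self-adjoint operator that multiplies the $m$-th column of a matrix by $A_m$. Only the law of $\mathbf Y$ matters, so we may take
$$\mathbf Y=\mathbf X+\mathcal A\mathbf X$$
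with $\mathbf X$ standard. The blocks $X_\nu=\Pi_\nu\mathbf X$ are independent standard matrices.

By (12) and Lemma 1, $\|Y_\nu-X_\nu\|=O_*(\eta)$ and $\Lambda(X_\nu+t(Y_\nu-X_\nu))=O_*(1)$, uniformly in $t\in[0,1]$. In particular, $\Lambda$ is almost surely integrable along this segment, so no column vanishes on it. Integrating along the segment gives
$$\|\phi(Y_\nu)-\phi(X_\nu)\|=O_*(\eta)\qquad\text{for every tame }\phi. \tag{13}$$

Put $V_\nu=F(Y_\nu)-\mathbb EF(Y_\nu)$ and $W_\nu=F(X_\nu)-\mathbb EF(X_\nu)$.

**Proposition 4.** *We have $V_\nu-W_\nu=O_*(\eta)$, and for $j=1,2$,*
$$\operatorname{Var}\sum_{\nu\in\mathcal G}(V_\nu^j-W_\nu^j)=O(K\eta^2).$$

*Proof.* Let $T_\nu=jW_\nu^{j-1}\nabla F(X_\nu)$ and $T_\nu'=jV_\nu^{j-1}\nabla F(Y_\nu)$. By the chain rule,
$$\nabla_{\mathbf X}(V_\nu^j-W_\nu^j)=(I+\mathcal A)\Pi_\nu^*(T_\nu'-T_\nu)+\mathcal A\Pi_\nu^*T_\nu.$$
For $j=1$, the tameness of $\nabla F$, together with (12) and (13), gives
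$$\|T_\nu'-T_\nu\|_F=O_*(\sqrt n\,\eta),\qquad \|\mathcal A\Pi_\nu^*T_\nu\|_F=O_*(\sqrt n\,\eta). \tag{14}$$
So $V_\nu-W_\nu=O_*(\eta)$ by (T2). Since $W_\nu=O_*(1)$, it follows that (14) also holds for $j=2$.

Now sum over $\nu$. The matrices $\Pi_\nu^*(T_\nu'-T_\nu)$ occupy disjoint rows, and $I+\mathcal A$ is bounded. The $T_\nu$ are independent, and they are centred because each is odd in $X_\nu$. So the matrices $\mathcal A\Pi_\nu^*T_\nu$ are orthogonal in $L^2$. The gradient of the sum therefore has mean square norm $O(Kn\eta^2)$, and (T2) finishes the proof. ∎

## 5. The mean

**Proposition 5.** *Uniformly in $\nu$,*
$$\mathbb EF(Y_\nu)=\mathbb EF(X)+a_2(f)\,M\,r_N(\nu)\,v_N+O(\beta).$$

*Proof.* Use the coupling for the one-point grid $\{\nu\}$. Then $Y_\nu=X+H$, where $H=\mathcal AX$ and $\|H\|=O_*(\varepsilon)$. Let $\psi(t)=\mathbb EF(X+tH)$. By (2), $\psi^{(4)}=O(n\varepsilon^4)$ on $[0,1]$. Hence
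$$\psi(1)=\psi(0)+\psi'(0)+\tfrac12\psi''(0)+\tfrac16\psi'''(0)+O(\beta). \tag{15}$$

*Step 1: the matrices $A_m$.* Let $\ell_m=s_m'(\nu)/s_m(\nu)$. By (A), the function
$$d_m(x)=\sqrt{s_m(\nu+x)/s_m(\nu)}-1$$
is bounded in $C^3$, with $d_m(0)=0$ and $d_m'(0)=\ell_m/2$. Put $D_m=\operatorname{diag}(d_m(b/N))$ and $E_m=A_m-D_m$. By (11), the matrix
$$\Upsilon_m=\Sigma_m-(I+D_m)^2=\Sigma_m^{1/2}E_m+E_m(I+D_m)$$
has entries $O(1/N)$.

Both $\Sigma_m^{1/2}$ and $I+D_m$ are at least $I/2$. Taking the inner product with $E_m$ therefore gives $\|E_m\|_F\le\|\Upsilon_m\|_F=O(\varepsilon)$. The identity
$$(\Upsilon_m)_{bb}=2(1+d_m(b/N))(E_m)_{bb}+(E_m^2)_{bb}$$
then gives $\sum_b|(E_m)_{bb}|=O(\varepsilon)$.

Let $\Theta_m=\frac12\ell_m\operatorname{diag}(b/N)$, which is traceless. Then
$$\|A_m-\Theta_m\|_F^2=O(n\varepsilon^4+\varepsilon^2)=O(\beta), \tag{16}$$
and so $|\operatorname{Tr}A_m|^2=O(n\beta)$. The traceless parts $A_m^\circ=A_m-\frac1n(\operatorname{Tr}A_m)I$ thus satisfy
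$$\operatorname{Tr}A_m^\circ A_l^\circ=\operatorname{Tr}D_mD_l+O(\beta)=\tfrac14\ell_m\ell_l\,n\,v_N+O(\beta). \tag{17}$$
In the last step, the cubic term in the expansion of $d_md_l$ cancels between $b$ and $-b$.

*Step 2: the first two derivatives.* Write $\psi(t)=\mathbb E[F(X)\prod_mw_m(t)]$, using the Gaussian likelihood ratios
$$w_m(t)=\det(I+tA_m)^{-2}\exp\big(n|x_m|^2-n|(I+tA_m)^{-1}x_m|^2\big).$$
As $F$ is bounded, we may differentiate under the expectation.

The function $F$ is unchanged if we rescale a column or apply one unitary matrix to all columns. Hence **$F(X)$ is independent of each single column $x_m$.** Also $\mathbb Ew_m'(0)=\mathbb Ew_m''(0)=0$, because $\mathbb Ew_m(t)=1$. So all terms that involve only one column vanish:
$$\psi'(0)=0,\qquad \psi''(0)=\sum_{m\ne l}\mathbb E[F\,w_m'(0)w_l'(0)].$$
Here $w_m'(0)=2(n\,x_m^*A_mx_m-\operatorname{Tr}A_m)$. Averaging over $|x_m|$, which is independent of $U$, replaces it by $2n\,u_m^*A_m^\circ u_m$.

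On traceless Hermitian matrices, consider the symmetric bilinear form
$$(A,A')\mapsto\mathbb E[F\cdot u_1^*Au_1\cdot u_2^*A'u_2].$$
It is invariant under unitary conjugation, which acts irreducibly on this space. So it equals $\zeta\operatorname{Tr}AA'$ for some number $\zeta$. Summing over an orthonormal basis and using exchangeability,
$$(n^2-1)\zeta=\mathbb E\big[F\,(|u_1^*u_2|^2-\tfrac1n)\big]=\frac{\operatorname{Cov}(F,\operatorname{Tr}R^2)}{M(M-1)}.$$
We obtain the exact formula
$$\tfrac12\psi''(0)=\frac{2n^2}{n^2-1}\,\operatorname{Cov}(F,\operatorname{Tr}R^2)\cdot\frac1{M(M-1)}\sum_{m\ne l}\operatorname{Tr}A_m^\circ A_l^\circ.$$
By (17), the last average is $\frac14n\,v_Nr_N(\nu)+O(\beta)$. Then (10) gives
$$\tfrac12\psi''(0)=a_2(f)\,M\,r_N(\nu)\,v_N+O(\beta).$$

*Step 3: the third derivative.* Let $H_0$ have columns $\Theta_mx_m$. The reflection $b\mapsto-b$ of the rows preserves both $F$ and the law of $X$, and it conjugates every $\Theta_m$ to $-\Theta_m$. So $t\mapsto\mathbb EF(X+tH_0)$ is even, and
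$$\mathbb E\,\mathrm d^3F(X)[H_0,H_0,H_0]=0.$$
We have $\|H_0\|=O_*(\varepsilon)$ by Lemma 1, and $\mathbb E\|H-H_0\|_F^2=O(\beta)$ by (16). Replace $H_0$ by $H$ one argument at a time, using (2) and the symmetry of $\mathrm d^3F$. This gives
$$\psi'''(0)=O(\sqrt n\,\varepsilon^2\sqrt\beta)=O(\beta).$$
Substituting the three derivatives into (15) proves the proposition. ∎

## 6. Proof of the theorem

Apply (13) with $\phi=R$. By (T1), Markov's inequality with a high moment and a union bound, the spectra of all $\hat C(\nu)$, $\nu\in\mathcal G$, lie in any fixed neighbourhood of $I_\infty$ with probability tending to $1$. Multiplying $f$ by a cutoff, we may therefore assume $f\in C_c^\infty$.

Multiply $V_\nu$ and $W_\nu$ by the bounded factor
$$\frac B{M\sigma_N}=\Big(1-\frac1n\Big)\tau(f,f)^{-1/2},$$
and keep their names. By (9) and Proposition 5,
$$Z_\nu=V_\nu+b_\nu,\qquad b_\nu=\mathbb EZ_\nu=O(\beta). \tag{18}$$
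The $W_\nu$ are independent, identically distributed and centred. By Proposition 3 and (T4),
$$W_\nu=O_*(1),\qquad \mathbb EW_\nu^2=1+O(1/n),\qquad d_{\mathrm{TV}}(W_\nu,\mathcal N(0,1))=O(1/n). \tag{19}$$
In particular, $\operatorname{Var}W_\nu^2\to2$ by uniform integrability.

**(a)** Take $K=1$. By (18) and Proposition 4, $Z_\nu-W_\nu=O_*(\varepsilon+\beta)$. This tends to zero when $\alpha<4/5$, so (19) gives the claim.

**(b)** For $1/3<\alpha<7/9$,
$$\sqrt K\,\beta\le n^{9/2}N^{-7/2}+N^{1/2}n^{-3/2}\to0.$$
By (18) and Proposition 4, $K^{-1/2}\sum_\nu(Z_\nu-W_\nu)$ has $L^2$ norm $O(\eta+\sqrt K\beta)=o(1)$.

The law of $V_\nu$ does not depend on the grid. So the one-point coupling gives $\mathbb EV_\nu^2=1+O(\varepsilon+1/n)$. Now write
$$(Z_\nu^2-1)-(W_\nu^2-\mathbb EW_\nu^2)=\big[V_\nu^2-W_\nu^2-\mathbb E(V_\nu^2-W_\nu^2)\big]+(\mathbb EV_\nu^2-1)+2b_\nu V_\nu+b_\nu^2.$$
Sum over $\nu$ and divide by $\sqrt K$. By Proposition 4, the result again has $L^2$ norm $O(\eta+\sqrt K\beta)=o(1)$. Lyapunov's theorem, applied to the arrays $(W_\nu)$ and $(W_\nu^2-\mathbb EW_\nu^2)$, gives both limits.

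**(c)** The $L^p$ norm of $\max_\nu|Z_\nu^2-W_\nu^2|$ is $O(K^{1/p}(\eta+\beta))$. This tends to zero for large $p$, since $\alpha<4/5$.

Let $t_K=2x+2\log K-\log\log K-\log\pi$. By (19) and the Gaussian tail estimate,
$$K\,\mathbb P(W_\nu^2>t_K)=e^{-x}+o(1)+O(K/n).$$
Moreover $K/n\le N/n^2\to0$, since $\alpha>1/2$. Independence gives $\mathbb P(\max_\nu W_\nu^2\le t_K)\to e^{-e^{-x}}$, and the claim follows. ∎

## 7. Agreement with the original formulation

**The constants.** Let $t_N$ be the Stieltjes transform of $\mu$, and let $\tilde t_N=-1/(z(1+ct_N))$. The Marchenko–Pastur equation gives
$$zt_N\tilde t_N=-(1+zt_N)=-q_0=\rho/\sqrt c.$$
The centring in [LRV] uses the compactly supported distribution $D_N$ whose Stieltjes transform is
$$-\frac{c(zt_N\tilde t_N)^3}{1-c(zt_N\tilde t_N)^2}=-\frac{\rho^2}\kappa=a_2(g_z).$$
So $\langle D_N,f\rangle=a_2(f)$ by (T3).

Their variance is $c^{-2}$ times the integral, against $\mathfrak m_f(dz_1)\,\mathfrak m_f(dz_2)$, of a kernel which in our notation is
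$$\frac{\rho_1\rho_2}{\kappa_1\kappa_2}\Big(\frac1{(1-\rho_1\rho_2)^2}-1\Big)=\sum_{k\ge2}k\,a_k(g_{z_1})a_k(g_{z_2}).$$
We may integrate termwise, because $1-|\rho|\ge|\operatorname{Im}z|/C$ on bounded sets. The result is $\tau(f,f)/c^2=\sigma_N^2$. The two sums in (b) are thus their normalized statistics $\zeta_{N,1}$ and $\zeta_{N,2}$.

**The ratio $c_N$.** The text of [LRV] writes $c_N=M/B$, whereas [LR, Assumption 1.3] has $c_N=M/(B+1)$. The latter is the correct choice at this precision. For white noise and $f(x)=(x-1)^2$, one has $\mathbb E\frac1M\operatorname{Tr}f(\hat C)=(M-1)/n$ and $\mu(f)=a_2(f)=c$. Our convention gives $\mathbb E[B\theta_N]=1/n$. Using $M/B$ would give $(1-M)/n\to-c_\infty$.

**Estimating $r_N$.** Replacing $r_N$ by an estimator $\hat r_N$ changes $Z_\nu$ by $O(n\varepsilon^2|\hat r_N(\nu)-r_N(\nu)|)$. So the theorem persists whenever $\sqrt K\,n\varepsilon^2\max_{\nu\in\mathcal G}|\hat r_N(\nu)-r_N(\nu)|\to0$ in probability. In particular, the deduction of the plug-in versions in [LRV, Section 6.3] applies unchanged.
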